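\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\cE{\mathcal E}\def\fs{\mathfrak s}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}

\title{Turaev's minimal genus function beyond lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a rational homology sphere. Turaev's function $\Theta$ measures the minimal rational genus of a knot in a given class of $H_1(Y)$. Ni and Wu bounded it from below by correction terms and showed that their bound is exact on lens spaces. We prove that it is exact, in every class, on the branched double cover of any non-split alternating arborescent link. This gives a closed formula for $\Theta$, valid in particular on the link of any rational surface singularity with reduced fundamental cycle.

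For arbitrary non-split alternating links the correction terms determine $\Theta+1$ up to a factor $6$. Exactness fails for general $L$-spaces, already for the link of a rational singularity with one bad vertex.
\end{abstract}

\maketitle

\section{Introduction}

We fix a closed oriented rational homology sphere $Y$ and a class $h\in H=H_1(Y;\ZZ)$. A knot of class $h$ bounds an oriented surface $S$ which wraps some number $n$ of times around it. Turaev \cite{Tu} defined $\Theta(h)$ as the least value of $\chi_-(S)/n$ over all such knots and surfaces. This is an analogue of the Thurston norm for torsion classes. It is harder to compute, since the knot varies together with the surface.

Turaev bounded $\Theta$ from below by means of Reidemeister torsion and asked for its values on lens spaces. Rasmussen \cite{Ra} met the same problem in his work on lens space surgeries. It was solved by Ni and Wu \cite{NW}, who proved for every $Y$ that
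\begin{equation}\label{eq:NW}
\Theta(h)\geq \max\{0,N(h)-1\},\qquad
N(h):=\max_{\fs\in{\rm Spin}^c(Y)}\big(d(Y,\fs+h)-d(Y,\fs)\big).
\end{equation}
Here $d$ is the Heegaard Floer correction term. They also showed that equality holds if $Y$ is an $L$-space and $h$ contains a Floer simple knot. In a lens space every class contains one.

This leaves the problem of computing $\Theta$ on other manifolds, and of deciding whether \eqref{eq:NW} is an equality on other $L$-spaces. Classes of order two correspond to one-sided surfaces and have a literature of their own \cite{BW,LRS,NW2}. Knots of very small rational genus were classified in \cite{CG}. As far as we know, however, lens spaces are the only irreducible manifolds with arbitrarily large $H$ on which the whole function has been determined.

Our main result, Theorem~\ref{thm:main}, says that \emph{\eqref{eq:NW} is an equality for every $h$ when $Y$ is the double cover of $S^3$ branched over a connected alternating diagram with series-parallel Tait graph}. We call such a diagram alternating arborescent. Explicitly,
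\[
\Theta(h)=\max\Big\{0,\ \sum_e t_e(1-t_e)-1\Big\},
\]
where $e$ runs over the crossings and $t_e\in[0,1)$ is the linking number of $h$ with the lift of the crossing arc at $e$.

These are graph manifolds, and they can have arbitrarily many Seifert pieces. They include the links of all rational surface singularities with reduced fundamental cycle, where $\Theta(h)$ can be read off the resolution graph (Theorem~\ref{thm:sing}). They also include all but at most $\nu-1$ of the Seifert manifolds over $S^2$ with any prescribed $\nu\geq3$ singular fibres.

The proof does not go through Floer simple knots. We construct one knot $K$ of class $h$ which bounds many punctured discs in the complement of the lifted crossing arcs. The rational Seifert class of $K$ is the average of the classes of these discs, so convexity of the Thurston norm gives an upper bound. This bound turns out to coincide with \eqref{eq:NW}.

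Two further results describe what happens outside this family. For every connected alternating diagram and every $h\neq0$ one has $N(h)\leq\Theta(h)+1\leq6N(h)$. We do not know whether \eqref{eq:NW} is always an equality in that generality. For general $L$-spaces it is not: it fails on a Seifert fibred $L$-space with $H=\ZZ/5$, in which the only Floer simple knot is the unknot.

Section~\ref{sec:prel} collects background and evaluates $N(h)$ for alternating diagrams. The knots are constructed in section~\ref{sec:knots}, and section~\ref{sec:main} proves the main theorem. Section~\ref{sec:sing} applies it to singularities. Arbitrary alternating links are treated in section~\ref{sec:alt}, and the counterexample in section~\ref{sec:exc}.

\section{Preliminaries}\label{sec:prel}

\subsection{Rational genus}

\subsubsection{\bf The Thurston norm}\label{sss:norm}
For a compact surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi(S')\}$ over its components $S'$. Let $J\subset Y$ be an oriented link with exterior $Y_J$. The Thurston seminorm $x$ on $H^1(Y_J;\QQ)$ assigns to an integral class the least value of $\chi_-$ on a dual embedded oriented surface. It is homogeneous and subadditive \cite{Th}.

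We call a dual surface \emph{minimal} if it realizes $x$, has no closed components, and meets each boundary torus in parallel, coherently oriented, essential curves. Minimal surfaces exist. Closed components separate $Y$ and can be discarded. Inessential boundary curves can be capped off, and adjacent curves with opposite orientations can be joined by an annulus.

\subsubsection{\bf Turaev's function}
Let $\lk:H\times H\to\QQ/\ZZ$ be the linking form. There is a unique class $\omega_J\in H^1(Y_J;\QQ)$ with value $1$ on each oriented meridian of $J$. Its reduction modulo $\ZZ$ is $\lk([J],\cdot)$. Put
\[
\|J\|:=x(\omega_J),\qquad \Theta(h):=\min\{\|K\| : K \text{ a knot},\ [K]=h\}.
\]
Thus $\|K\|$ is twice the rational genus of $K$. Clearly $\Theta(-h)=\Theta(h)$, and conjugation symmetry of $d$ gives $N(-h)=N(h)$. Neither function depends on the orientation of $Y$.

\subsubsection{\bf The correction term bound}
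A knot $K$ in an $L$-space $Y$ is \emph{Floer simple} if $\widehat{HFK}(Y,K)$ has rank $|H|$.

\begin{thm}[Ni--Wu \cite{NW}]\label{thm:NW}
Inequality \eqref{eq:NW} holds for every $Y$ and $h$. If $K$ is a Floer simple knot of order $n$ in an $L$-space, and $F$ is a surface without closed components, dual to $n\omega_K$ and of maximal Euler characteristic, then $1-\chi(F)/n=N([K])$.
\end{thm}

\subsection{Double covers of alternating links}

\subsubsection{\bf Crossing knots}
Let $D$ be a connected alternating diagram, and let $Y_D$ be the double cover of $S^3$ branched over its link. It is a rational homology sphere. The Tait graph $G$ has a vertex for each black region, and its edge set $\cE$ is the set of crossings.

A small ball around a crossing $e$ lifts to a solid torus $V_e\subset Y_D$. Its core $K_e$ is the lift of the arc joining the two strands. For $h\in H$ let $t_e(h)\in[0,1)$ represent $\lk(h,[K_e])$, and set
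\[
Q(h):=\sum_{e\in\cE}t_e(h)\big(1-t_e(h)\big).
\]
This number does not depend on the orientations of the $K_e$.

\subsubsection{\bf The flow lattice}
Orient the edges of $G$. Let $\Lambda=H_1(G;\ZZ)\subset\ZZ^{\cE}$ be the lattice of integer flows, with the standard scalar product, and let $\pi$ be the orthogonal projection onto $\Lambda\otimes\RR$. The dual lattice is $\Lambda^*=\pi(\ZZ^\cE)$. The characteristic elements of $\Lambda^*$ are the vectors $\pi\kappa$, where all the entries of $\kappa\in\ZZ^\cE$ are odd. For a class $\fs$ of characteristic elements modulo $2\Lambda$, put
\begin{equation}\label{eq:d}
d(\fs):=\max_{c\in\fs}\ \frac{\rk\Lambda-|c|^2}{4}.
\end{equation}

Let $X$ be the double cover of the four-ball branched over the pushed-in black surface. By \cite{GL}, for a suitable orientation, $H_2(X)$ is $\Lambda$ with the negative of its scalar product. This identifies $H$ with $\Lambda^*/\Lambda$, and the spin$^c$ structures of $Y_D$ with the classes $\fs$. The class of $v\in\Lambda^*$ acts by $\fs\mapsto\fs+2v$. Ozsv\'ath and Szab\'o \cite{OSbr} proved that the correction terms of $Y_D$ are given by \eqref{eq:d}; see also \cite{Gr}.

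As the black surface is pushed in, the crossing arc at $e$ sweeps out a disc. This lifts to a disc in $X$ with boundary $K_e$, whose intersection number with $\lambda\in\Lambda$ is $\pm\lambda_e$. Hence $[K_e]=\pm\pi(e)$, and
\begin{equation}\label{eq:tv}
t_e(h)\equiv\pm v_e \pmod \ZZ\qquad\text{if } h=[v].
\end{equation}\subsection{The value of the lower bound}
We write $\{\cdot\}$ for the fractional part. The next proof uses twice the fact that every edge of an oriented graph lies on a directed cycle or in a directed cut. Its first paragraph recalls Greene's description of short characteristic elements \cite{Gr}.

\begin{lemma}\label{lem:lattice}
For the flow lattice $\Lambda$ of any connected graph and any $v\in\Lambda^*$,
\[
\max_{\fs}\big(d(\fs+2v)-d(\fs)\big)=\sum_e\{v_e\}(1-\{v_e\}).
\]
In particular, $N=Q$ on $H_1(Y_D)$.
\end{lemma}

\begin{proof}
Represent $\fs$ by $\pi\kappa$ with $\kappa$ odd and $|\kappa|$ minimal. Reorient the edges so that all the entries of $\kappa$ are positive. If $\kappa_e\geq3$, subtract twice a directed cycle or cut through $e$. This preserves $\fs$ and lowers $|\kappa|$. So every $\fs$ is represented by a sign vector $\kappa\in\{\pm1\}^\cE$. Conversely, every sign vector attains the maximum in \eqref{eq:d} for its class, because
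\[
|\pi\kappa+2\lambda|^2-|\pi\kappa|^2=4\sum_e(\kappa_e\lambda_e+\lambda_e^2)\geq0\qquad(\lambda\in\Lambda).
\]

Both sides of the asserted identity are unchanged by $v\mapsto-v$, so we may consider $d(\fs-2v)-d(\fs)$. If the sign vector $\kappa$ represents $\fs$, this difference is the maximum of $\kappa\cdot u-|u|^2$ over $u\in v+\Lambda$. Maximizing over $\kappa$ as well, we obtain
\[
\max_{u\in v+\Lambda}\ \sum_e\big(|u_e|-u_e^2\big).
\]
The term indexed by $e$ equals $\{v_e\}(1-\{v_e\})$ if $|u_e|\leq1$, and is negative otherwise. It remains to find $u\in v+\Lambda$ with all $|u_e|\leq1$.

Choose $u$ minimizing $\sum_e\max\{0,|u_e|-1\}$, and reorient the edges so that $u\geq0$. Since $u$ is a flow, its support has no directed cut. So every edge of the support lies on a directed cycle within the support. If some $u_e>1$, subtracting such a cycle through $e$ lowers the sum, a contradiction.

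The last assertion follows from \eqref{eq:tv}.
\end{proof}

\section{A knot with many spanning discs}\label{sec:knots}

\subsection{Arborescent diagrams}
We call $D$ \emph{arborescent} if $G$ has no $K_4$ minor. In this section and the next, $D$ is connected, alternating and arborescent, and $h\neq0$.

Loops of $G$ are nugatory crossings and may be removed. The remaining blocks of $G$ are two-terminal series-parallel networks \cite{Du}. The manifold $Y_D$ is the connected sum of the manifolds of the blocks, and each $K_e$ lies in the corresponding summand. Reassembling the blocks in series therefore changes neither $Y_D$ nor $Q$, so we may assume that $G$ itself is a two-terminal series-parallel network.

Then $D$ is the closure of a tangle built from single crossings by horizontal and vertical sums. Since $D$ alternates, all these crossings have the same slope. We record the construction by a rooted binary tree whose leaves are the crossings.

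\subsubsection{\bf The pieces}
For a node $u$ of the tree, let $M_u$ be the branched double cover of its tangle. The boundary sphere of the tangle is the quotient of $\RR^2/\ZZ^2$ by $\pm1$. This identifies $\partial M_u$ with $\RR^2/\ZZ^2$. Write $a_u=(1,0)$ and $b_u=(0,1)$ for the resulting basis of $H_1(\partial M_u)$. It has the same orientation, relative to that of $\partial M_u$, for all $u$.

A disc with two branch points lifts to an annulus. This gives the following standard description, cf.\ \cite{Mo}.
\begin{enumerate}
\item At a leaf $e$, the piece $M_e=V_e$ is a solid torus with meridian $a_e+b_e$. We orient $K_e$ so that it is homologous to $b_e$.
\item At a \emph{$b$-node} $u$ with children $u',u''$, the piece $M_u$ is obtained by gluing a vertical annulus $A'\subset\partial M_{u'}$ to a vertical annulus $A''\subset\partial M_{u''}$. The gluing map has linear part $(\xi,\eta)\mapsto(-\xi,\eta)$. The two complementary annuli form $\partial M_u$, and in $H_1(M_u)$
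\[
b_u=b_{u'}=b_{u''},\qquad a_u=a_{u'}+a_{u''}.
\]
\item An \emph{$a$-node} is described in the same way, with the two coordinates interchanged.
\item The manifold $Y_D$ is a Dehn filling of the piece $M_o$ at the root $o$, along $a_o$ or $b_o$. By symmetry we assume that it is $b_o$.
\end{enumerate}
Translations of the torus are isotopic to the identity, so in (2) and (3) the two annuli may be centred at any points we like. By Mayer--Vietoris, the classes $[K_e]$ generate $H$.

\subsection{States}
Let $n$ be the order of $h$. Define $p_u,q_u\in[0,1)\cap\frac1n\ZZ$ by
\[
p_u\equiv\lk(h,b_u),\qquad q_u\equiv-\lk(h,a_u).
\]
Then $p_e=q_e=t_e:=t_e(h)$ at a leaf, and $p_o=0$. At each inner node there is a \emph{carry} $c_u\in\{0,1\}$ such that
\begin{equation}\label{eq:carry}
\begin{aligned}
p_u&=p_{u'}=p_{u''},& q_u&=q_{u'}+q_{u''}-c_u&&\text{at a $b$-node},\\
q_u&=q_{u'}=q_{u''},& p_u&=p_{u'}+p_{u''}-c_u&&\text{at an $a$-node}.
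\end{aligned}
\end{equation}

\begin{dfn}
A \emph{state} assigns to every node $u$ a pair $(i_u,j_u)\in\{0,1\}^2$, so that $i_o=0$ and the equations \eqref{eq:carry} hold with $(i,j)$ in place of $(p,q)$ and with the same carries.
\end{dfn}

\begin{lemma}\label{lem:states}
There is a family of $n^2$ states, possibly with repetitions, over which $i_e$, $j_e$ and $i_ej_e$ have averages $t_e$, $t_e$ and $t_e^2$ respectively, for every leaf $e$.
\end{lemma}

\begin{proof}
For integers $s$ and $m\geq0$ and a residue $k\in\ZZ/n$, let $f_{s,m}(k)$ count the integers among $s+1,\dots,s+m$ that are congruent to $k$. Then
\[
f_{s,m}+f_{s+m,m'}=f_{s,m+m'},\qquad f_{s,m+n}=f_{s,m}+1.
\]
If $m<n$, the function $f_{s,m}$ takes values in $\{0,1\}$ and has average $m/n$.

Define integers $s_u$ recursively, starting from $s_o=0$. At a $b$-node put $s_{u'}=s_{u''}=s_u$. At an $a$-node put $s_{u'}=s_u$ and $s_{u''}=s_u+np_{u'}$. Set $i_u(k):=f_{s_u,np_u}(k)$. By the two identities above, for each $k$ these numbers satisfy the equations imposed on $p$. Also $i_o(k)=0$, and $i_u$ has average $p_u$.

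Construct $j_u(l)$, for $l\in\ZZ/n$, from $q$ in the symmetric way. The states $(i_u(k),j_u(l))_u$, indexed by all pairs $(k,l)$, have the required averages.
\end{proof}

\subsection{Arcs and discs}
Mark the points $z=(0,0)$ and $w=(\frac12,\frac12)$ on $\RR^2/\ZZ^2$. For $i,j\in\{0,1\}$ let $\gamma_{ij}$ be the image of the segment from $(i,j)$ to $(\frac12,\frac12)$. These are four arcs from $z$ to $w$ with disjoint interiors, and the cycle $\gamma_{00}-\gamma_{ij}$ has class $ia+jb$.

Let $U_e\subset V_e$ be a thin open tubular neighbourhood of $K_e$, and put $M_u^\circ=M_u\setminus\bigcup_e U_e$. The point of the next lemma is that a single arc serves for all the states.

\begin{lemma}\label{lem:arcs}
After isotopies of the boundary coordinates, each $M_u^\circ$ contains a properly embedded arc $\alpha_u$ from $z$ to $w$ with the following property. For every state there is an embedded, oriented, connected, planar surface $S_u\subset M_u^\circ$ with $S_u\cap\partial M_u=\gamma_{i_uj_u}$, whose boundary consists of
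\begin{enumerate}
\item the circle $\alpha_u-\gamma_{i_uj_u}$, and
\item one curve of class $-(i_ea_e+j_eb_e)$ on $\partial U_e$, for each leaf $e$ of the subtree of $u$ with $(i_e,j_e)\neq(0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction along the tree.

At a leaf, $M_e^\circ$ is $\partial M_e\times[0,1]$. Let $\alpha_e$ be the arc obtained by pushing the interior of $\gamma_{00}$ slightly inwards, and let $\Delta$ be the thin disc between the two arcs. If $(i_e,j_e)=(0,0)$, take $S_e=\Delta$. Otherwise $C=\gamma_{00}\cup\gamma_{i_ej_e}$ is a simple closed curve, and we take for $S_e$ the closure of $(C\times[0,1])\setminus\Delta$. This is an annulus with the stated boundary.

Now let $u$ be a $b$-node; $a$-nodes are symmetric. Choose the thin annuli $A'$ and $A''$ to be centred at $w\in\partial M_{u'}$ and $z\in\partial M_{u''}$, and glue so that these two points are identified. Put $\alpha_u=\alpha_{u'}\cup\alpha_{u''}$.

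Fix a state, and write $i=i_u=i_{u'}=i_{u''}$, $j'=j_{u'}$ and $j''=j_{u''}$. The arcs $\gamma_{ij'}\subset\partial M_{u'}$ and $\gamma_{ij''}\subset\partial M_{u''}$ are transverse to the vertical circles. Both run to the right if $i=0$, and both run to the left if $i=1$. Isotope them, keeping their endpoints and this transversality, until they are horizontal inside $A'$ and $A''$. Extend the isotopies to $S_{u'}$ and $S_{u''}$ in collars, leaving $\alpha_{u'}$ and $\alpha_{u''}$ fixed.

The first arc ends at the centre of $A'$, the second starts at the centre of $A''$, and the gluing reverses the horizontal direction. Hence the two arcs meet the glued annulus in the same segment, which they traverse in opposite directions. The surfaces $S_{u'}$ and $S_{u''}$ intersect exactly in this segment. Their union $S_u$ is therefore embedded, oriented, connected and planar.

The remaining parts of the two arcs form one arc $\gamma(i,j',j'')\subset\partial M_u$ joining the ends of $\alpha_u$. It is again transverse to the vertical circles, and it runs to the right or to the left according as $i=0$ or $i=1$. Adding up horizontal and vertical displacements gives
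\[
[\gamma(0,0,0)-\gamma(i,j',j'')]=i\,a_u+(j'+j'')\,b_u .
\]
Choose the horizontal coordinate on $\partial M_u$ so that the initial and final points of $\alpha_u$ lie over $0$ and $\frac12$. Then rotate each vertical circle by an amount which is a real-valued function of the horizontal coordinate. This change of coordinates is isotopic to the identity. We choose it so that the ends of $\alpha_u$ become $z$ and $w$, and $\gamma(0,c_u,0)$ becomes $\gamma_{00}$. It does not depend on the state.

Two arcs with the same endpoints, which are graphs over the same horizontal interval and whose difference is null-homologous, are isotopic relative to their endpoints. So $\gamma(i,j',j'')$ is isotopic to $\gamma_{i,\,j'+j''-c_u}=\gamma_{i_uj_u}$. One more isotopy of $S_u$ in a collar completes the step.
\end{proof}

\subsubsection{\bf Closing up}\label{sss:close}
Let $W$ be the solid torus attached to $M_o$. Its meridian is $b_o$. A vertical annulus slightly wider than $\{0\leq\xi\leq\frac12\}$, together with two meridian discs, bounds a ball in $W$. Let $\alpha$ be an unknotted arc from $w$ to $z$ in this ball, and define
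\[
K:=\alpha_o\cup\alpha .
\]
Every state has $i_o=0$, so $\gamma_{i_oj_o}$ lies on the boundary of the ball. It therefore cobounds a disc with $\alpha$. Adding this disc to $S_o$, we obtain for each state $\sigma$ a connected planar surface $S_\sigma$. Its oriented boundary consists of $K$ and the curves listed in Lemma~\ref{lem:arcs}(2).

\section{The formula for alternating arborescent links}\label{sec:main}

\begin{thm}\label{thm:main}
Let $D$ be a connected alternating arborescent diagram. For every $h\in H_1(Y_D)$,
\[
\Theta(h)=\max\{0,N(h)-1\}=\max\Big\{0,\ \sum_{e\in\cE}t_e(h)\big(1-t_e(h)\big)-1\Big\}.
\]
For $h\neq0$ the minimum is attained by the knot $K$ of \ref{sss:close}, suitably oriented.
\end{thm}

\begin{proof}
The case $h=0$ is trivial. By Theorem~\ref{thm:NW} and Lemma~\ref{lem:lattice}, it is enough to show that $[K]=\pm h$ and $\|K\|\leq\max\{0,Q(h)-1\}$.

Let $Z$ be the exterior of $K\cup\bigcup_eK_e$. Let $\omega\in H^1(Z;\QQ)$ be the average, over the states of Lemma~\ref{lem:states}, of the classes dual to the surfaces $S_\sigma$.

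\smallskip\noindent{\bf Step 1. The class of $K$.}
The class $\omega$ has value $1$ on the meridian of $K$. Its restriction to $\partial U_e$ is dual to the average of the curves $-(i_ea_e+j_eb_e)$, which is $-t_e(a_e+b_e)$. Hence
\[
\omega(a_e+b_e)=0,\qquad \omega(b_e)=\epsilon t_e,
\]
where the sign $\epsilon$ depends only on orientation conventions, and not on $e$. By the first equality $\omega$ extends over all the $U_e$, and the extension must be $\omega_K$. By the second, $\lk([K],[K_e])=\epsilon\lk(h,[K_e])$ for every $e$. The classes $[K_e]$ generate $H$ and the linking form is non-degenerate, so $[K]=\epsilon h$.

\smallskip\noindent{\bf Step 2. The norm in $Z$.}
The surface $S_\sigma$ is planar with $1+m_\sigma$ boundary components, where
\[
m_\sigma=\sum_e(i_e+j_e-i_ej_e).
\]
Here $m_\sigma\geq1$, because $[K]\neq0$. Thus $\chi_-(S_\sigma)=m_\sigma-1$. Subadditivity of the norm and Lemma~\ref{lem:states} give
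\begin{equation}\label{eq:Z}
x(\omega)\leq\sum_e(2t_e-t_e^2)-1 .
\end{equation}

\smallskip\noindent{\bf Step 3. Filling.}
Let $S\subset Z$ be a minimal surface dual to $n^2\omega$, in the sense of \ref{sss:norm}. It meets $\partial U_e$ in exactly $n^2t_e$ coherently oriented meridians of $K_e$. Cap them off with meridian discs. The result is a surface $\widehat S$ in the exterior of $K$, dual to $n^2\omega_K$.

No component of $\widehat S$ is closed. Indeed, such a component would contain a capping disc, so it would have non-zero algebraic intersection with some $K_e$. This is impossible in a rational homology sphere.

If a component of $\widehat S$ is a disc, then its boundary is essential, so it is dual to a non-zero multiple of $\omega_K$ and $\|K\|=0$. Otherwise neither $\widehat S$ nor $S$ has a sphere or disc component, and \eqref{eq:Z} yields
\[
\|K\|\leq\frac{-\chi(\widehat S)}{n^2}=x(\omega)-\sum_et_e\leq Q(h)-1 .\qedhere
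\]
\end{proof}

\section{Links of rational singularities with reduced fundamental cycle}\label{sec:sing}

\subsection{The formula in terms of the resolution graph}
Let $\Gamma$ be a negative definite plumbing tree of spheres $E_v$ with $E_v^2=-k_v$. A vertex is \emph{bad} if $k_v<\val_v$, where $\val_v$ is its valency. Assume that no vertex is bad. The minimal resolution graphs with this property are exactly those of the rational surface singularities with reduced fundamental cycle $E=\sum_vE_v$.

Let $Y_\Gamma$ be the link, $L$ the intersection lattice and $L'$ its dual, so that $H=L'/L$. Every $h\in H$ has a unique representative $r_h=\sum_vr_vE_v\in L'$ with $0\leq r_v<1$ for all $v$.

\begin{thm}\label{thm:sing}
If $\Gamma$ has no bad vertex, then for every $h\in H_1(Y_\Gamma)$
\[
\Theta(h)=\max\Big\{0,\ (r_h,r_h-E)+\sum_{uv}|r_u-r_v|-1\Big\},
\]
where the sum runs over the edges of $\Gamma$.
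\end{thm}

\begin{proof}
Add one vertex to $\Gamma$ and join it to each $v$ by $k_v-\val_v$ edges. The resulting graph $G$ is planar. It is connected because $\Gamma$ is negative definite. It has no $K_4$ minor, since deleting one vertex leaves a tree. The manifold $Y_\Gamma$ is the branched double cover of the alternating diagram with Tait graph $G$ \cite{Mo,OSbr}. So $\Theta=\max\{0,N-1\}$ by Theorem~\ref{thm:main}.

Send $E_v$ to the coboundary of the vertex $v$. This identifies $L$, with the sign of its form reversed, with the cut lattice of $G$, which is the flow lattice of the plane dual of $G$. By \cite{OSpl}, the correction terms of $Y_\Gamma$ are given by \eqref{eq:d} for this lattice. The image of $r_h$ has coordinate $\pm(r_u-r_v)$ on an edge $uv$ of $\Gamma$, and $\pm r_v$ on each new edge at $v$. Lemma~\ref{lem:lattice} now gives
\[
N(h)=\sum_{uv}|r_u-r_v|\big(1-|r_u-r_v|\big)+\sum_v(k_v-\val_v)\,r_v(1-r_v).
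\]
The quadratic terms add up to $(r_h,r_h)$, and $\sum_v(k_v-\val_v)r_v=-(r_h,E)$.
\end{proof}

\subsection{Seifert manifolds}
Consider a star-shaped graph in normal form, with $\nu\geq3$ legs and central weight $-k$. Theorem~\ref{thm:sing} applies when $k\geq\nu$. Reversing the orientation replaces $k$ by $\nu-k$, so the case $k\leq0$ is covered too. For prescribed singular fibres, only the values $k=1,\dots,\nu-1$ remain.

\begin{exam}
Take $k=3$ and three legs $E_1,E_2,E_3$ of length one, with weights $-2,-3,-7$. Then $H=\ZZ/85$. Let $E_v^*\in L'$ be defined by $(E_v^*,E_u)=-\delta_{uv}$, and list the central coordinate first.

For $h=[E_3^*]$ we have $r_h=\frac1{85}(6,3,2,13)$, and the formula gives $\Theta(h)=\frac1{85}$. This value is attained by the singular fibre of order $7$, whose exterior is that of the trefoil.

For $h=[E_1^*+E_2^*+E_3^*]$ we have $r_h=\frac1{85}(41,63,42,18)$ and $\Theta(h)=\frac{93}{85}$.
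\end{exam}

\section{Arbitrary alternating links}\label{sec:alt}

The construction of section~\ref{sec:knots} depends on the tree. For a general diagram a cruder average still determines $\Theta+1$ up to a universal factor.

\begin{thm}\label{thm:alt}
Let $D$ be any connected alternating diagram, and let $0\neq h\in H_1(Y_D)$. Then
\[
N(h)\leq\Theta(h)+1\leq6\,N(h).
\]
\end{thm}

\subsection{From links to knots}

\begin{lemma}\label{lem:band}
If $J\subset Y$ is an oriented link with $m\geq1$ components, then $\Theta([J])\leq\|J\|+m-1$.
\end{lemma}

\begin{proof}
Let $m>1$, and let $S$ be a minimal surface dual to an integral multiple $n\omega_J$ with $n>0$. Every component of $S$ meets $\partial Y_J$, and hence so does every component of $Y_J\setminus S$. If each component of $Y_J\setminus S$ met only one boundary torus, then adjacent components would meet the same torus. This is impossible, as $Y_J$ is connected. So some arc disjoint from $S$ joins two different components of $J$.

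Take an oriented band sum along this arc. Near each of its ends, fold the $n$ sheets of $S$ to the side opposite the arc, and join them by $n$ parallel strips along the band. This raises $\chi_-$ by at most $n$. The new link $J'$ has $m-1$ components, with $[J']=[J]$ and $\|J'\|\leq\|J\|+1$. Now use induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alt}}
By Theorem~\ref{thm:NW} and Lemma~\ref{lem:lattice}, we only need $\Theta(h)+1\leq6Q(h)$. We may assume that $D$ has no nugatory crossings. Let $n$ be the order of $h$, and let $M$ be the complement in $Y_D$ of the interiors of the $V_e$.

\subsubsection{\bf Planar surfaces in $M$}
Remove the crossing balls from $S^3$. What remains of the projection sphere is a planar surface $P$, divided into the regions of $D$. It cuts what remains of $S^3$ into two balls, and these lift to four balls in $M$.

Each region $R$ has two lifts $R^0,R^1$, oriented like $P$. We label them so that all the $R^0$ lie on the boundary of one fixed ball. The difference $\sigma_R=R^1-R^0$ is a relative cycle of $(M,\partial M)$. A chain $\sum_R(m_RR^0+\theta_RR^1)$ is a relative cycle exactly when $m_R+\theta_R$ is independent of $R$, and $\sum_RR^0$ is a boundary. Hence the $\sigma_R$ generate $H_2(M,\partial M)$, with any coefficients. Comparing the fixed ball with its two neighbours shows that the $\sigma_R$ of either colour add up to zero in homology.

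On $\partial V_e$, the two black regions $R_1,R_2$ at $e$ give boundary classes $a_e$ and $-a_e$. The two white regions $R_3,R_4$ give $b_e$ and $-b_e$. Here $a_e,b_e$ is a basis, and we number the regions so that the meridian of $V_e$ is $a_e+b_e$.

For any function $\varepsilon$ from the regions to $\{0,1\}$, the union $P_\varepsilon=\bigcup_RR^{\varepsilon(R)}$ is an embedded copy of $P$ of class $\sum_R\varepsilon(R)\sigma_R$. It has one boundary curve on each $\partial V_e$. This curve is inessential if $\varepsilon(R_1)=\varepsilon(R_2)$ and $\varepsilon(R_3)=\varepsilon(R_4)$, and then we cap it off. For a planar surface, $\chi_-$ is at most the number of boundary curves.

Now let $\theta_R\in[0,1)\cap\frac1n\ZZ$, and let $\omega$ be the class dual to $\sum_R\theta_R\sigma_R$. At each crossing put
\[
A_e=\theta_{R_1}-\theta_{R_2},\qquad B_e=\theta_{R_3}-\theta_{R_4}.
\]
The function $\theta$ is the average of the indicator functions of the sets $\{\theta_R>k/n\}$, for $0\leq k<n$. Averaging the corresponding surfaces gives
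\begin{equation}\label{eq:AB}
x(\omega)\leq\sum_e\big(|A_e|+|B_e|\big).
\end{equation}

\subsubsection{\bf A link of class $h$}
Since the $\sigma_R$ generate $H_2(M,\partial M;\ZZ/n)$, we can choose $\theta$ so that $\omega$ reduces modulo $\ZZ$ to the restriction of $\lk(h,\cdot)$ to $M$. Evaluating on the meridian and on the core of $V_e$ gives $A_e\equiv B_e\equiv t_e(h)$, for a suitable orientation of $K_e$. Thus $A_e,B_e\in\{t_e,t_e-1\}$. The value of $\omega$ on the meridian is $\pm(A_e-B_e)\in\{0,\pm1\}$.

Let $J$ be the union of the $K_e$ with $A_e\neq B_e$, oriented so that $\omega$ is $1$ on its meridians. The class $\omega$ extends over the other solid tori to $\omega_J$. Hence $[J]=h$, and in particular $J$ is not empty. Capping off boundary curves does not increase $\chi_-$, so $\|J\|\leq x(\omega)$. By \eqref{eq:AB} and Lemma~\ref{lem:band},
\begin{equation}\label{eq:six}
\Theta(h)+1\leq\sum_e\big(|A_e|+|B_e|+|A_e-B_e|\big).
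\end{equation}

\subsubsection{\bf Averaging over the choice of $\theta$}
We may add $k/n$ to all the black $\theta_R$ and $l/n$ to all the white ones, and then take fractional parts. This does not change $\omega$ modulo $\ZZ$, so \eqref{eq:six} holds for each of these $n^2$ choices.

Choose $(k,l)$ uniformly at random. Then $A_e$ and $B_e$ are independent, and both have mean zero. So each of them equals $t_e$ with probability $1-t_e$, and equals $t_e-1$ with probability $t_e$. It follows that $|A_e|$, $|B_e|$ and $|A_e-B_e|$ all have mean $2t_e(1-t_e)$. The right-hand side of \eqref{eq:six} therefore has mean $6Q(h)$.\qed

\section{An exceptional rational singularity}\label{sec:exc}

Let $Y$ be the result of $5$-surgery on the torus knot $T_{3,4}$. This is an $L$-space knot of genus $3$ and $5\geq2\cdot3-1$, so $Y$ is an $L$-space \cite{OSrat}. By \cite{Mos} it is Seifert fibred with singular fibres of orders $3,4,7$. In particular it is irreducible and has infinite fundamental group.

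Up to orientation, $Y$ bounds the negative definite star-shaped plumbing with central weight $-2$ and legs $(3,1),(4,3),(7,6)$. This is the graph of a rational singularity \cite{Ne}. Its only bad vertex is the central one, where $k_v=\val_v-1$.

\begin{prop}
There is a class $\mu\in H_1(Y)=\ZZ/5$ for which \eqref{eq:NW} is strict. Moreover, the only Floer simple knot in $Y$ is the unknot.
\end{prop}

\begin{proof}
The Alexander polynomial of $T_{3,4}$ is $\sum_ja_jT^j=T^3-T^2+1-T^{-2}+T^{-3}$. Its torsion coefficients $\sum_{j>0}ja_{|i|+j}$ equal $1$ for all $|i|\leq2$. By the surgery formula of \cite{OSrat}, the correction terms of $Y$ are those of $5$-surgery on the unknot, each lowered by $2$. For the unknot they are $1,\frac15,-\frac15,-\frac15,\frac15$, in the cyclic order given by the meridian $\mu$. Hence
\[
N(\pm\mu)=\tfrac45,\qquad N(\pm2\mu)=\tfrac65 .
\]

Let $K\subset Y$ be a knot with $[K]\neq0$. Then $K$ generates $H$, so $H_1(Y_K)=\ZZ$. A minimal surface dual to the generator $5\omega_K$ is connected and has one boundary curve. Let $g$ be its genus. If $g=0$, then $Y$ has a lens space summand of order $5$, which is false. So $\|K\|=(2g-1)/5\geq\frac15$. Thus $\Theta(\mu)\geq\frac15$, whereas the right-hand side of \eqref{eq:NW} is $0$.

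Suppose that $K$ is also Floer simple. Theorem~\ref{thm:NW} gives $1+(2g-1)/5\leq\frac65$, so $g=1$. The five generators of $\widehat{HFK}(Y,K)$ lie in different spin$^c$ structures, hence in different Alexander gradings. Since $Y_K$ is irreducible, it is fibred, by the fibredness criterion for rationally null-homologous knots (see \cite{NW}).

A punctured torus bundle with first homology $\ZZ$ is the exterior of the trefoil or of the figure-eight knot. An irreducible filling of the trefoil exterior is a lens space or is Seifert fibred over an orbifold $S^2(2,3,m)$ \cite{Mos}. The figure-eight knot has no non-trivial $L$-space surgery \cite{OSrat}. Neither exterior has $Y$ as a filling, a contradiction.

A Floer simple knot in $Y$ is therefore null-homologous. Since $N(0)=0$, Theorem~\ref{thm:NW} shows that it bounds a disc.
\end{proof}

\end{document}
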